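\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textnormal{(\roman*)},leftmargin=2.2em}
\setlist{nosep,topsep=0.2em}
\usepackage{mdframed}
\usepackage{tikz}
\usepackage[margin=10pt,font=small,labelfont=bf]{caption}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dist}{d^P_{\mathbf{c}}}

\title{A short hardness proof for circuit walks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

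\begin{document}
\maketitle

\begin{abstract}
A monotone circuit walk in a polygon repeatedly picks an improving direction parallel to an edge and follows it as far as possible. Black, N\"obel, and Steiner [arXiv, 2025] proved that, for every fixed $\varepsilon>0$, shortest such walks to an optimum are \NP-hard to approximate within a factor of $m^{1-\varepsilon}$ on polygons with $m$ edges. Their reduction uses one chain of edges to encode a subset sum instance and another to slow walks down, and much of their proof serves to make the two compatible.

We give a short, self-contained proof of the same theorem in which a single explicit chain does both jobs. The analysis rests on one inequality for the point where the line of a move meets the axis of symmetry. The reduction also rules out every computable approximation factor of the form $m/g(m)$, with $g$ non-decreasing and unbounded, unless $\mathsf{FPT}=\mathsf{W[1]}$.
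\end{abstract}

\section{Introduction}

The simplex method reaches the optimum of a linear program along the edges of the feasible region. A circuit augmentation scheme has more freedom. For a polytope $\{\mathbf{x}\in\mathbb{R}^d\colon A\mathbf{x}\le\mathbf{b}\}$, it may follow any \emph{circuit}, that is, any non-zero vector orthogonal to $d-1$ linearly independent rows of $A$, and it stops only when going further would leave the polytope. A sequence of such moves, each improving the objective, is a \emph{monotone circuit walk}.

The study of the lengths of circuit walks goes back to Borgwardt, Finhold, and Hemmecke~\cite{BFH15}, and Natura~\cite{Nat26} recently proved that monotone circuit walks of strongly polynomial length always exist. Finding a shortest one is a different matter. De Loera, Kafer, and Sanit\`a~\cite{DKS22} showed that this is \NP-hard, and Cardinal and Steiner~\cite{CS23} excluded every constant approximation factor unless $\mathsf{P}=\NP$. For monotone walks along edges, Black and Steiner~\cite{BS26} established \NP-hardness even on simple polytopes. In all three of these reductions the dimension grows with the input. Black, N\"obel, and Steiner~\cite{BNS25} discovered that for circuit walks two dimensions are enough. They considered the following problem.

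\begin{mdframed}
\textsc{Monotone Circuit Distance}

\noindent\textbf{Input:} A polytope $P\subseteq\mathbb{R}^d$ given by $m$ rational inequalities, a vertex $\bs$, an objective $\bc\in\mathbb{Q}^d$, and an integer $k\ge0$.

\noindent\textbf{Decision:} Can a $\bc$-monotone circuit walk get from $\bs$ to a $\bc$-maximal vertex in at most $k$ moves?
\end{mdframed}

\subsection*{Our results.}

\paragraph*{Approximation hardness.}
Our main contribution is a new proof of the main theorem of~\cite{BNS25}.

\begin{theorem}[{\cite[Theorem~2]{BNS25}}]\label{thm:main}
Fix $\varepsilon>0$. \textsc{Monotone Circuit Distance} is \NP-hard even if $P$ is a polygon with $m$ edges and a shortest $\bc$-monotone circuit walk from $\bs$ to a $\bc$-maximal vertex is promised to have length either at most $k$ or greater than $m^{1-\varepsilon}k$.
\end{theorem}

In particular, computing a walk whose length is within a factor of $m^{1-\varepsilon}$ of the minimum is \NP-hard. The only outside result in our proof is the \NP-hardness of \textsc{Exact Cover}~\cite{Kar72}.

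\paragraph*{Comparison with the earlier proof.}
We keep two ideas from~\cite{BNS25}. The first is to store numbers as slopes, so that a walk adds them up as it crosses a vertical strip. The second is to surround the optimum by edges of rapidly decreasing size, which a walk has to pass one scale at a time. Polygons with circuit distances linear in $m$ appear earlier in work of Borgwardt, De Loera, and Finhold~\cite{BDF16}. Our encoding of sets by digits is that of Karp~\cite{Kar72}, a variant of which is also used in~\cite{BNS25}.

In~\cite{BNS25} the two ideas are carried out by separate gadgets. A polygon with large circuit distances is built recursively, and is then scaled, rotated, and translated into one corner of a rectangle. The slopes that store the numbers are placed in the opposite corner. One must then bound the drift in height caused by the directions of the first gadget, and use a further induction to exclude shortcuts through the top edge of the rectangle.

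Our observation is that \emph{any} distinct positive integers can serve as the slopes around the optimum, provided that the edges shrink quickly enough. We therefore use the numbers of the instance themselves. This removes the second gadget and the affine transformations. All slopes are integers, so there is no drift, and the objective points straight down, so a walk never returns to the top edge.

\paragraph*{Sublinear factors.}
For each constant $K$, exhaustive search achieves the factor $\max\{1,m/K\}$ in polynomial time~\cite[Remark~4]{BNS25}. Theorem~\ref{thm:main} leaves open factors such as $m/\log m$. The same reduction excludes them under the standard assumption of parameterized complexity.

\begin{corollary}\label{cor:sublinear}
Let $g\colon\mathbb{Z}_{>0}\to\mathbb{Z}_{>0}$ be computable, non-decreasing, and unbounded. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no polynomial-time algorithm finds, for all polygons with $m$ edges, a monotone circuit walk from a given vertex to an optimum whose length is within a factor of $\max\{1,m/g(m)\}$ of the minimum.
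\end{corollary}

\paragraph*{Organization.}
Section~\ref{sec:overview} states the properties of the reduction, deduces Theorem~\ref{thm:main} from them, and describes the polygon informally. Section~\ref{sec:formal} contains the construction and its complete analysis. Corollary~\ref{cor:sublinear}, on which nothing else depends, is proved in Appendix~\ref{sec:missing}.

\section{Overview of the proof}\label{sec:overview}

Our polygons are convex and are described by one inequality per edge. For $d=2$, a circuit is a non-zero vector orthogonal to a single row of the constraint matrix, so the general notions take the following form.

\begin{definition}
Let $P$ be a polygon and let $\bc\in\mathbb{R}^2$.
\begin{enumerate}
\item The \emph{circuits} of $P$ are the non-zero vectors parallel to its edges.
\item A \emph{move} from $\bp\in P$ along a circuit $\bg$ ends at $\bp+\alpha\bg$, where $\alpha$ is the largest number for which this point lies in $P$. We require $\alpha>0$. The move is \emph{monotone} if $\bc^\top\bg>0$.
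\item We write $\dist(\bp)$ for the least number of successive monotone moves that lead from $\bp$ to a $\bc$-maximal point of $P$.
\end{enumerate}
\end{definition}

Note that every move ends on the boundary of $P$. We reduce from the following problem, which Karp~\cite{Kar72} showed to be \NP-hard.

\begin{mdframed}
\textsc{Exact Cover}

\noindent\textbf{Input:} A non-empty finite set $U$ and a family $\mathcal{F}$ of distinct non-empty subsets of $U$.

\noindent\textbf{Decision:} Does $\mathcal{F}$ contain an \emph{exact cover}, that is, a subfamily that partitions $U$?
\end{mdframed}

The reduction has a parameter $n$, which determines both the number of edges and the size of the gap.

\begin{theorem}\label{thm:reduction}
Given an instance $(U,\mathcal{F})$ of \textsc{Exact Cover} and an integer $n\ge\max\{|\mathcal{F}|,2\}$, one can compute, in time polynomial in $|U|$ and $n$, a polygon $P$ with $2n+3$ edges, a vertex $\bs$, and an objective $\bc$ with a unique maximizer, such that:
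\begin{enumerate}
\item If there is an exact cover with $h$ sets, then $\dist(\bs)\le h+1$.
\item If there is no exact cover, then $\dist(\bs)\ge n+1$.
\end{enumerate}
\end{theorem}

The main theorem follows by taking $n$ large.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:reduction}]
Given $(U,\mathcal{F})$, put $k:=|U|+1$ and apply Theorem~\ref{thm:reduction} with $n:=|\mathcal{F}|+(3k)^{\lceil1/\varepsilon\rceil}$. For fixed $\varepsilon$ this takes polynomial time. The number of edges $m=2n+3$ satisfies $m^\varepsilon\ge3k$, and so
\[
m^{1-\varepsilon}k\le m/3<n+1.
\]
If there is an exact cover, it has at most $|U|$ sets, and $\dist(\bs)\le k$. Otherwise $\dist(\bs)\ge n+1$, which exceeds both $k$ and $m^{1-\varepsilon}k$.
\end{proof}

\subsection{Overview of the reduction}

We turn the instance into integers $0<a_1<\dots<a_n<S$. The polygon has vertical walls at $x=\pm1$, a horizontal top edge at height $S$, and a symmetric floor with slopes $\pm a_1,\dots,\pm a_n$. The walk starts in the upper right corner $\bs$ and must descend to the lowest point $\bt=(0,0)$; see Figure~\ref{fig:polygon}.

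Crossing from one wall to the other with slope $\pm a_i$ lowers the walk by $2a_i$. An exact cover gives a short sequence of crossings that ends at height $a_n$, and from there one more move reaches $\bt$.

Without an exact cover, a non-vertical move that takes a short walk from a wall to the floor lies on a line that misses $\bt$. This line meets the $y$-axis at an integer, so it misses by at least $1$. We make the inner edges of the floor so small that the move must land on one of the two outermost edges. From then on, a move either slides to the lower end of its edge or shrinks $|x|$ by a factor of at most $3a_n$. Consecutive vertices of the floor differ in scale by $(3a_n)^n$, so moves of the second kind are too slow to save any steps.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \dx in {0,8}{
\begin{scope}[shift={(\dx,0)}]
\draw[gray,dashed] (0,0) -- (0,4.2);
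\draw[thick] (0,0) -- (0.4,0.04) -- (1.2,0.24) -- (3,1.32) -- (3,3.9) -- (-3,3.9) -- (-3,1.32) -- (-1.2,0.24) -- (-0.4,0.04) -- cycle;
\foreach \px/\py in {0/0,0.4/0.04,1.2/0.24,3/1.32,-0.4/0.04,-1.2/0.24,-3/1.32,3/3.9,-3/3.9}{\fill (\px,\py) circle (1.5pt);}
\node[below] at (0,0) {$\bt$};
\node[above right] at (3,3.9) {$\bs$};
\end{scope}}
\draw[red,very thick] (3,3.9) -- (-3,2.4) -- (3,1.8) -- (0,0);
\node[right] at (3,1.8) {$a_n$};
\begin{scope}[shift={(8,0)}]
\draw[red,very thick] (3,3.9) -- (-3,3.3) -- (1.65,0.51) -- (1.2,0.24) -- (0.4,0.04) -- (0,0);
\fill (0,1.5) circle (1.5pt);
\node[above right] at (0,1.5) {$\beta$};
\end{scope}
\end{tikzpicture}
\caption{The polygon, not to scale. On the left, the crossings end at height $a_n$ and the next move hits $\bt$. On the right, the move towards the floor meets the axis at a height $\beta\neq0$, after which $n$ further moves are needed.}
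\label{fig:polygon}
\end{figure}

\section{Formal construction and proofs}\label{sec:formal}

Fix $(U,\mathcal{F})$ and $n$ as in Theorem~\ref{thm:reduction}, and assume $U=\{1,\dots,u\}$. Pad $\mathcal{F}$ with the singletons $\{u+1\},\{u+2\},\dots$ until it has $n$ members, leaving $U$ unchanged. Give a set $F$ the weight $w(F):=\sum_{e\in F}(2n)^e$, list the padded family as $F_1,\dots,F_n$ by increasing weight, and put
\[
a_i:=w(F_i),\qquad S:=a_n+2w(U).
\]
Distinct sets have distinct weights, so $0<a_1<\dots<a_n<S$.

\begin{lemma}\label{lem:digits}
If $S=a_j+2(a_{i_1}+\dots+a_{i_h})$ for some $0\le h<n$ and some indices, not necessarily distinct, then $(U,\mathcal{F})$ has an exact cover.
\end{lemma}

\begin{proof}
Expand both sides of $w(F_n)+2w(U)=w(F_j)+2(w(F_{i_1})+\dots+w(F_{i_h}))$ in powers of $2n$. The coefficients are at most $3$ on the left and at most $2h+1$ on the right. All of them are smaller than $2n$, so the two sides agree coefficient by coefficient. Comparing the positions of the odd coefficients gives $F_j=F_n$. After cancelling this term, we see that each element of $U$ lies in exactly one of $F_{i_1},\dots,F_{i_h}$, and that no other element lies in any of them. Hence these sets partition $U$, and none of them is a padding set.
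\end{proof}

We now define the polygon. Put
\[
\lambda:=3a_n,\qquad \xi_0:=0,\qquad \xi_j:=\lambda^{-n(n-j)}\quad(1\le j\le n),
\]
so that $\xi_n=1$ and $\xi_j=\lambda^n\xi_{j-1}$ for $j\ge2$. Let $f\colon[-1,1]\to\mathbb{R}$ be the even continuous function with $f(0)=0$ that has slope $a_j$ on $[\xi_{j-1},\xi_j]$ for each $j$. It is convex, strictly increasing in $|x|$, and satisfies $0\le f(x)\le a_n|x|$. Set
\[
P:=\{(x,y)\colon -1\le x\le1,\ f(x)\le y\le S\},\qquad \bs:=(1,S),\qquad \bc:=(0,-1).
\]
The boundary of $P$ consists of the top edge, the two \emph{walls} at $x=\pm1$, and the graph of $f$, which has $2n$ edges and which we call the \emph{floor}. The unique $\bc$-maximal point is the vertex $\bt:=(0,0)$. Up to positive scaling, the directions available to monotone moves are $(0,-1)$ and $(\pm1,-a_i)$ for $1\le i\le n$.

The following inequality controls both how a walk arrives on the floor and how it continues there.

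\begin{observation}\label{obs:intercept}
If a line $y=\pm a_ix+\beta$ contains the floor point $(x',f(x'))$, then $|x'|\ge|\beta|/(2a_n)$.
\end{observation}

\begin{proof}
We have $|\beta|\le f(x')+a_i|x'|\le2a_n|x'|$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $2\le j\le n$ and $\lambda\xi_{j-1}\le|x|\le\xi_j$. Every monotone move from $(x,f(x))$ ends at a floor point $(x',f(x'))$ with
\[
|x'|=\xi_{j-1}\qquad\text{or}\qquad |x|/\lambda\le|x'|\le|x|.
\]
\end{lemma}

\begin{proof}
By symmetry, assume $x>0$. The move ends at a boundary point of height less than $f(x)$, hence at a floor point with $|x'|<x$. Its direction is therefore $(-1,-a_i)$ for some $i$. Since $f$ has slope $a_j$ immediately to the left of $x$, feasibility requires $i\le j$. If $i=j$, the move runs along an edge and ends at $x'=\xi_{j-1}$. If $i<j$, then $a_j-a_i\ge1$, and the line of the move meets the $y$-axis at height
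\[
\beta=f(x)-a_ix\ \ge\ a_j(x-\xi_{j-1})-a_ix\ \ge\ x-a_n\xi_{j-1}\ \ge\ \tfrac23x,
\]
where the last step uses $x\ge3a_n\xi_{j-1}$. Observation~\ref{obs:intercept} gives $|x'|\ge x/(3a_n)=x/\lambda$.
\end{proof}

\begin{lemma}\label{lem:floor}
Every floor point $\bp=(x,f(x))$ with $|x|\ge1/\lambda$ satisfies $\dist(\bp)\ge n$.
\end{lemma}

\begin{proof}
Let $\bp=\bp_1,\bp_2,\dots$ be a monotone circuit walk ending at $\bt$. We show by induction on $r=1,\dots,n$ that $\bp_r$ is a floor point whose first coordinate $x_r$ satisfies
\begin{equation}\label{eq:invariant}
\lambda^{-r}\xi_j\le|x_r|\le\xi_j\qquad\text{for some } j\ge n+1-r.
\end{equation}
Such a point differs from $\bt$, so the walk continues past it. The case $r=n$ therefore proves the lemma.

For $r=1$, take $j=n$. Suppose that \eqref{eq:invariant} holds for some $r<n$. Then $j\ge2$ and $|x_r|\ge\lambda^{1-n}\xi_j=\lambda\xi_{j-1}$, so Lemma~\ref{lem:step} applies to the next move. In its first alternative, \eqref{eq:invariant} holds for $r+1$ with the index $j-1$. In its second, \eqref{eq:invariant} holds for $r+1$ with the same index $j$.
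\end{proof}

It remains to follow a walk from $\bs$ until it first touches the floor.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The polygon is described by the $2n+3$ inequalities
\[
\pm x\le1,\qquad y\le S,\qquad \pm a_jx-y\le a_j\xi_j-f(\xi_j)\quad(1\le j\le n),
\]
one for each edge, where $f(\xi_j)=\sum_{i\le j}a_i(\xi_i-\xi_{i-1})$. All coefficients and right-hand sides are integer multiples of $\lambda^{-n^2}$ of absolute value at most $S$. As $\lambda$ and $S$ have $O((u+n)\log n)$ bits, the description can be computed in polynomial time.

\smallskip
(i) Let $F_{i_1},\dots,F_{i_h}$ be an exact cover, so that $S=a_n+2(a_{i_1}+\dots+a_{i_h})$. Starting at $\bs$, cross from wall to wall $h$ times, using the direction $((-1)^r,-a_{i_r})$ in the $r$th crossing. This crossing lowers the height by $2a_{i_r}$. All heights reached are at least $a_n\ge f(1)$, so each crossing does end on the opposite wall and is a monotone move. We arrive at $(\pm1,a_n)$, from where the move along $(\mp1,-a_n)$ ends at $\bt$.

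\smallskip
(ii) Suppose that there is no exact cover. Let $\bs=\bp_0,\bp_1,\dots$ be a monotone circuit walk ending at $\bt$, and let $\bp_r=(x,f(x))$ be its first point on the floor. Then $r\ge1$, and we may assume $r\le n$, as otherwise we are done. We claim that $|x|\ge1/\lambda$.

The height decreases strictly along the walk, so $\bp_0,\dots,\bp_{r-1}$ all lie on the walls. A vertical move from a wall ends at one of the floor points $(\pm1,f(1))$. Thus the first $r-1$ moves are crossings, and
\[
\bp_{r-1}=\bigl(\pm1,\ S-2(a_{i_1}+\dots+a_{i_{r-1}})\bigr)
\]
for some indices $i_1,\dots,i_{r-1}$. If the $r$th move is vertical, then $|x|=1$. Otherwise its direction is $(\mp1,-a_j)$ for some $j$, and its line meets the $y$-axis at height
\[
\beta=S-2(a_{i_1}+\dots+a_{i_{r-1}})-a_j.
\]
This is an integer, and it is non-zero by Lemma~\ref{lem:digits}. Observation~\ref{obs:intercept} yields $|x|\ge1/(2a_n)\ge1/\lambda$, as claimed. By Lemma~\ref{lem:floor}, the walk has at least $r+n\ge n+1$ moves.
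\end{proof}

\section{Concluding remarks}

Walking down the right wall and then along the floor takes $n+1$ moves, so the bound in Theorem~\ref{thm:reduction}\,(ii) holds with equality. Thus, in the absence of an exact cover, moves through the interior give no advantage over the edge path that the simplex method would follow.

Our argument relies on monotonicity to keep a walk away from the top edge and to keep it on the floor once it arrives there. It therefore does not address the conjecture of~\cite{BNS25} that the circuit distance between two vertices of a polygon remains \NP-hard to compute when walks need not be monotone.

\appendix

\section{Missing proofs}\label{sec:missing}

In the \textsc{Perfect Code} problem, we are given a graph $G=(V,E)$ and an integer $h\ge1$, and must decide whether there are $h$ vertices whose closed neighborhoods $N[v]$ partition $V$. Downey and Fellows~\cite{DF95} proved that this problem is $\mathsf{W[1]}$-hard with parameter $h$.

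\begin{proof}[Proof of Corollary~\ref{cor:sublinear}]
Suppose that such an algorithm exists, and let $(G,h)$ be an instance of \textsc{Perfect Code}. Take new elements $z_1,\dots,z_h$ and put
\[
U:=V\cup\{z_1,\dots,z_h\},\qquad \mathcal{F}:=\{N[v]\cup\{z_i\}\colon v\in V,\ 1\le i\le h\}.
\]
Every exact cover has precisely $h$ sets, and one exists if and only if $(G,h)$ is a yes-instance. Compute the least integer $n_0\ge h+1$ with $g(n_0)\ge3(h+1)$, which depends only on $h$. Apply Theorem~\ref{thm:reduction} with $n:=|\mathcal{F}|+n_0$ and run the algorithm on the resulting polygon. It has $m=2n+3\ge n_0$ edges, so $g(m)\ge3(h+1)$.

For a yes-instance, the walk returned has length at most
\[
\max\{1,m/g(m)\}\cdot(h+1)\le\max\{h+1,m/3\}<n+1.
\]
For a no-instance, its length is at least $n+1$. Once $n_0$ is known, this decides \textsc{Perfect Code} in time polynomial in $|V|$ and $n_0$. Hence $\mathsf{FPT}=\mathsf{W[1]}$.
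\end{proof}

\end{document}
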